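\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A maximum principle for equilibrium states]{A maximum principle for equilibrium states\\ of quasi-lattice ordered monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiplicative weight on a quasi-lattice ordered monoid determines a time evolution of
its Toeplitz algebra. Bruce, Laca, Ramagge and Sims proved that this system has exactly
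one KMS state at each inverse temperature at or above a critical value, that strictly
above this value the state is a Gibbs state of type~I, and that the ground state is
unique. We give a short, self-contained proof that never computes the values of a KMS
state on the spanning monomials. Uniqueness comes from a single estimate on the
difference of two KMS states, and existence from the cyclicity of the trace. The argument
needs neither an ambient group nor right cancellation.
\end{abstract}

\maketitle

\section*{Introduction}

A time evolution on a $C^*$-algebra singles out, at each inverse temperature $\beta$, a
convex set of equilibrium states, namely those that satisfy the KMS condition of
\cite{HHW}. When the algebra is built from a monoid and the evolution from a weight on
that monoid, these states reflect how fast the monoid grows. Bruce, Laca, Ramagge and
Sims \cite{BLRS} made this precise for the Toeplitz algebra $C^*_\lambda(P)$ of a
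quasi-lattice ordered group $(G,P)$, with the evolution $\alpha_t(L_p)=N(p)^{it}L_p$
given by a multiplicative map $N$. Their main result, \cite[Theorem~3.5]{BLRS}, describes
the equilibrium states at and above the abscissa of convergence $\beta_c$ of
$\sum_pN(p)^{-\beta}$.

Their proof follows a strategy of Laca and Raeburn \cite{LR}. Most of the work goes into
\cite[Proposition~2.2]{BLRS}, which says that a state $\varphi$ is KMS$_\beta$ exactly
when
\begin{equation}\label{eq:formula}\tag{$*$}
\varphi(L_pL_q^*)=\delta_{p,q}N(p)^{-\beta}\qquad(p,q\in P).
\end{equation}
Necessity is proved by recursively constructing a possibly infinite sequence of pairs of
distinct elements of $P$. Sufficiency is proved by evaluating $\varphi$ on two products
of four factors and matching the resulting cases through identities for least upper
bounds in $G$. Later treatments place the result within larger theories. Afsar, Larsen
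and Neshveyev \cite{ALN} work with product systems, induced traces and a Wold
decomposition of KMS states. Neshveyev and Stammeier \cite{NS} use groupoids and
quasi-invariant measures to handle right LCM monoids.

Here we show that both halves of the characterisation \eqref{eq:formula} can be dispensed
with. Instead of computing one KMS state, we compare two. If $M$ is the supremum of the
modulus of their difference on the monomials $L_pL_q^*$, then one application of the KMS
condition gives $M\le cM$ with $c<1$. All we need to know about products of monomials is
that they are again monomials or zero. Which monomial occurs is irrelevant, so there is
no sequence to construct and no calculation with least upper bounds. For existence we
check the KMS condition directly on the density operator.

The manipulation inside our estimate, moving an isometry from one end of a monomial to
the other, is the one that is iterated in \cite{BLRS}. Taking a supremum is the familiar
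uniqueness argument for contractions. The treatment of Gibbs states by cyclicity of the
trace and by doubling the Hilbert space is classical \cite{HHW,BR}, and our arguments for
the critical limit and for uniqueness of the ground state are those of \cite{BLRS}. We
work with right LCM monoids because the proof uses nothing more, but we claim no novelty
for this generality. In particular, the statement of Proposition~\ref{prop:unique} also
follows from a lemma in \cite{NS}, according to which KMS states are determined on the
$C^*$-algebra of $N^{-1}(1)$ when $1$ is isolated in $N(P)$. Our contribution is the
shorter route, and no result of \cite{ALN,BLRS,NS} is used along it.

In Section~\ref{sec:dynamics} we set up the algebra and its dynamics. In
Section~\ref{sec:unique} we prove the uniqueness estimate, and in
Section~\ref{sec:gibbs} we deduce the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:growth} is not needed for the theorem. There we recover its consequences
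for the growth of $P$ without appealing to the theory of Dirichlet series.

\section{Dynamics on the Toeplitz algebra of a monoid}\label{sec:dynamics}

A monoid $P$, with identity $e$, is \emph{right LCM} if it is left cancellative and each
intersection $pP\cap qP$ is either empty or of the form $rP$ with $r\in P$. The positive
cone of a quasi-lattice ordered group $(G,P)$ is an example: $pP\cap qP$ is the set of
common upper bounds of $p$ and $q$, so it equals $(p\vee q)P$ when it is nonempty.

Throughout, $P$ is a right LCM monoid and $N:P\to[1,\infty)$ is a multiplicative map
with $N(p)>1$ for all $p\ne e$. In particular $e\notin pP$ when $p\neq e$.

Write $\{\e_x:x\in P\}$ for the standard basis of $\ell^2(P)$. The \emph{Toeplitz
algebra} $A=C^*_\lambda(P)$ is generated by the isometries $L_p:\e_x\mapsto\e_{px}$. Put
\[
W:=\{L_pL_q^*:p,q\in P\}\cup\{0\}.
\]
This set is closed under adjoints and contains every $L_p$. The following observation is
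due to Nica \cite{N}, and is the only use of the LCM property in the proof of the
theorem.

\begin{lem}\label{lem:W}
The set $W$ is closed under multiplication. Hence its linear span is a dense
$*$-subalgebra of $A$.
\end{lem}

\begin{proof}
It suffices to show that $L_q^*L_p\in W$. The range of $L_p$ is $\ell^2(pP)$, so
$L_q^*L_p=0$ if $pP\cap qP=\emptyset$. Otherwise $pP\cap qP=rP$ with $r=px=qy$, and
$L_q^*L_p=L_q^*(L_qL_q^*L_pL_p^*)L_p=L_q^*L_rL_r^*L_p=L_yL_x^*$.
\end{proof}

Let $H$ be the diagonal operator with $H\e_x=\log N(x)\,\e_x$. Conjugation by $e^{itH}$
multiplies $L_p$ by $N(p)^{it}$, so it defines a strongly continuous one-parameter group
$\alpha$ of automorphisms of $A$. The elements of $W$ are analytic for $\alpha$, with
\[
\alpha_z(L_pL_q^*)=N(p)^{iz}N(q)^{-iz}L_pL_q^*\qquad(z\in\CC).
\]

\section{Uniqueness of KMS states}\label{sec:unique}

Let $\beta>0$. A state $\varphi$ of $A$ is a \emph{KMS$_\beta$ state} if
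$\varphi(ab)=\varphi(b\alpha_{i\beta}(a))$ for all $a,b$ in a dense $\alpha$-invariant
$*$-subalgebra of analytic elements. It is standard that the choice of subalgebra does
not matter \cite[Definition~5.3.1 and Proposition~5.3.7]{BR}. Taking the span of $W$, we
see that $\varphi$ is KMS$_\beta$ if and only if
\begin{equation}\label{eq:KMS}
\varphi(ab)=N(p)^{-\beta}N(q)^{\beta}\varphi(ba)
\qquad\text{for all $a=L_pL_q^*$ and $b\in W$.}
\end{equation}

\begin{prop}\label{prop:unique}
Suppose there is $\eta>1$ such that $N(p)\ge\eta$ for all $p\ne e$. Then for each
$\beta>0$ there is at most one KMS$_\beta$ state.
\end{prop}

\begin{proof}
Let $f$ be the difference of two KMS$_\beta$ states, and put
$M:=\sup_{w\in W}|f(w)|\le2$. If $p\ne e$, then \eqref{eq:KMS} and Lemma~\ref{lem:W} give
\[
|f(L_pL_q^*)|=N(p)^{-\beta}|f(L_q^*L_p)|\le\eta^{-\beta}M.
\]
Since $|f(w^*)|=|f(w)|$, the same bound holds if $q\ne e$. The only remaining elements of
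$W$ are $0$ and $1$, where $f$ vanishes. Thus $M\le\eta^{-\beta}M$, so $M=0$ and $f=0$.
\end{proof}

\section{Gibbs states and the critical temperature}\label{sec:gibbs}

The \emph{partition function} and the \emph{critical inverse temperature} are
\[
Z(\beta):=\tr(e^{-\beta H})=\sum_{x\in P}N(x)^{-\beta},
\qquad
\beta_c:=\inf\{\beta>0:Z(\beta)<\infty\}\in[0,\infty].
\]

\begin{definition}
For $\beta>\beta_c$, the \emph{Gibbs state} $\psi_\beta$ is the state of
$\B(\ell^2(P))$, or its restriction to $A$, given by
\begin{equation}\label{eq:gibbs}
\psi_\beta(X):=\frac{\tr(Xe^{-\beta H})}{Z(\beta)}
=\frac1{Z(\beta)}\sum_{x\in P}N(x)^{-\beta}\inn{X\e_x}{\e_x}.
\end{equation}
The \emph{Fock state} is $\phi_e(X):=\inn{X\e_e}{\e_e}$.
\end{definition}

\begin{lem}\label{lem:gibbs}
If $\beta>\beta_c$, then $\psi_\beta$ is a KMS$_\beta$ state of $A$.
\end{lem}

\begin{proof}
Put $D=e^{-\beta H}$. Evaluating on the basis gives $DL_p=N(p)^{-\beta}L_pD$, and taking
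adjoints gives $DL_q^*=N(q)^{\beta}L_q^*D$. So for $a=L_pL_q^*$ and $b\in W$ we have
\[
\tr(abD)=\tr(bDa)=N(p)^{-\beta}N(q)^{\beta}\tr(baD).\qedhere
\]
\end{proof}

A state $\varphi$ of $A$ is a \emph{ground state} if $z\mapsto\varphi(b\alpha_z(a))$ is
bounded on the upper half-plane whenever $a,b\in A$ and $a$ is analytic. It is a
\emph{KMS$_\infty$ state} if it is a weak$^*$ limit of KMS$_\beta$ states with
$\beta\to\infty$.

\begin{thm}[{cf. \cite[Theorem~3.5]{BLRS}}]\label{thm:main}
Let $P$ be the positive cone of a quasi-lattice ordered group, or any right LCM monoid.
Let $N:P\to[1,\infty)$ be multiplicative with $N(p)>1$ for $p\neq e$, and let $\alpha$ be
the corresponding dynamics on $C^*_\lambda(P)$. If $0<\beta_c<\infty$, then the following
hold.
\begin{enumerate}
\item For $\beta>\beta_c$, the only KMS$_\beta$ state is $\psi_\beta$. Its GNS
representation is faithful and generates a factor of type~I$_\infty$.
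\item For $\beta>\beta_c$, the projection $Q_e$ onto $\CC\e_e$ satisfies
$Z(\beta)\psi_\beta(Q_e)=1$.
\item There is exactly one KMS$_{\beta_c}$ state.
\end{enumerate}
For every value of $\beta_c\in[0,\infty]$, the only ground state is $\phi_e$. If
$\beta_c<\infty$, then $\phi_e$ is a KMS$_\infty$ state.
\end{thm}

\begin{proof}
Suppose that $0<\beta_c<\infty$. Since $Z(\beta_c+1)<\infty$, only finitely many $p$ have
$N(p)\le2$, so Proposition~\ref{prop:unique} applies. This gives uniqueness in (1) and
(3). Existence in (1) is Lemma~\ref{lem:gibbs}. Equation \eqref{eq:KMS} passes to any
weak$^*$ cluster point of the $\psi_\beta$ as $\beta\downarrow\beta_c$, which gives
existence in (3). Part (2) is \eqref{eq:gibbs} with $X=Q_e$.

To identify the GNS representation, let $T$ belong to the commutant $A'$. For $p\ne e$ we
have $\inn{T\e_e}{\e_p}=\inn{TL_p^*\e_e}{\e_e}=0$. So $T\e_e=c\e_e$ for a scalar $c$, and
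then $T\e_p=L_pT\e_e=c\e_p$ for all $p$. Hence $A''=\B(\ell^2(P))$. By \eqref{eq:gibbs},
$\psi_\beta$ is the vector state of
\[
\xi:=Z(\beta)^{-1/2}\sum_{x\in P}N(x)^{-\beta/2}\,\e_x\otimes\e_x
\]
in the faithful representation $a\mapsto a\otimes1$ on $\ell^2(P)\otimes\ell^2(P)$. The
von Neumann algebra generated by this representation is $\B(\ell^2(P))\otimes1$, which is
a factor of type I$_\infty$ because $\beta_c>0$ forces $P$ to be infinite. Its matrix
units carry $\xi$ to nonzero multiples of all the vectors $\e_y\otimes\e_x$. So $\xi$ is
cyclic for this von Neumann algebra, and hence for the strongly dense subalgebra
$A\otimes1$. Thus $a\mapsto a\otimes1$ is the GNS representation, and (1) is proved.

Now let $\beta_c$ be arbitrary. If $\varphi$ is a ground state, then
$\varphi(L_p\alpha_{is}(L_q^*))=N(q)^s\varphi(L_pL_q^*)$ is bounded for $s>0$. So
$\varphi(L_pL_q^*)=0$ if $q\ne e$, and by taking adjoints also if $p\ne e$. This
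determines $\varphi$ on $W$, so there is at most one ground state. If $a$ is analytic,
the identity
\[
\inn{\alpha_z(a)\e_e}{\e_x}=N(x)^{iz}\inn{a\e_e}{\e_x}\qquad(x\in P)
\]
holds for real $z$, and hence for all $z$. For $\operatorname{Im}z\ge0$ it gives
$\|\alpha_z(a)\e_e\|\le\|a\|$, and so $|\phi_e(b\alpha_z(a))|\le\|a\|\,\|b\|$. Thus
$\phi_e$ is a ground state.

Finally, if $\beta_c<\infty$, dominated convergence in \eqref{eq:gibbs} shows that
$Z(\beta)\to1$ and $\psi_\beta(X)\to\phi_e(X)$ as $\beta\to\infty$. So $\phi_e$ is a
KMS$_\infty$ state by Lemma~\ref{lem:gibbs}.
\end{proof}

\begin{remark}
In the quasi-lattice ordered case, Lemma~\ref{lem:W} and Proposition~\ref{prop:unique}
hold with the same proofs for Nica's universal algebra $C^*(P)$. So for
$\beta\geq\beta_c>0$ the only KMS$_\beta$ state of $C^*(P)$ is the pullback of the one
found above.
\end{remark}

\begin{remark}
When $P$ is also right cancellative, $\inn{L_pL_q^*\e_x}{\e_x}$ equals $1$ if $p=q$ and
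$x\in pP$, and equals $0$ otherwise. So \eqref{eq:formula} can be read off afterwards
from \eqref{eq:gibbs}, and it persists in the limit at $\beta_c$.

Our argument also applies where \eqref{eq:formula} is false. Consider the left-absorbing
monoid $P=\langle u,v\mid uv=v^2\rangle$ of \cite{DDGKM}, with $N(u)=N(v)=2$. Its
elements have unique normal forms $v^iu^j$, and
$v^iu^jP=\{v^iu^k:k\ge j\}\cup v^{i+j+1}P$. From this one checks that $P$ is right LCM
and that $\beta_c=0$. By Proposition~\ref{prop:unique} and Lemma~\ref{lem:gibbs},
$\psi_\beta$ is the only KMS$_\beta$ state for each $\beta>0$. But $L_uL_v^*$ has
nonnegative matrix entries and fixes $\e_{v^2}$, so $\psi_\beta(L_uL_v^*)>0$.
\end{remark}

\section{Growth and the clique polynomial}\label{sec:growth}

Assume that $0<\beta_c<\infty$, and let $S\subseteq P\setminus\{e\}$ generate $P$. A
finite set $K\subseteq P$ is a \emph{clique} if $\bigcap_{s\in K}sP$ is nonempty. The
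intersection then equals $(\vee K)P$ for a unique element $\vee K$, with
$\vee\emptyset=e$. For finite $F\subseteq S$, put
\[
Q_F:=\prod_{s\in F}(1-L_sL_s^*),\qquad
C_F(\beta):=\sum_{\text{cliques }K\subseteq F}(-1)^{|K|}N(\vee K)^{-\beta}.
\]
When $S$ is finite, $C_S$ is the \emph{clique polynomial} in the variable $e^{-\beta}$.
As in \cite[Section~4]{BLRS}, we expand the product and use
$\varphi(L_pL_p^*)=N(p)^{-\beta}$ to get $\varphi(Q_F)=C_F(\beta)$ for every KMS$_\beta$
state $\varphi$. This yields the inversion formula of \cite[Corollary~4.2]{BLRS}; see
\cite{Mc,S} for earlier versions.

\begin{cor}\label{cor:inversion}
For $\beta>\beta_c$ we have $Z(\beta)\lim_{F\nearrow S}C_F(\beta)=1$.
\end{cor}

\begin{proof}
Every $p\neq e$ lies in $sP$ for some $s\in S$, so the $Q_F$ decrease strongly to $Q_e$.
Apply the normal state $\psi_\beta$ and Theorem~\ref{thm:main}(2).
\end{proof}

In \cite{BLRS} the zero of $C_S$ at $\beta_c$ is obtained from the singularity of a
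Dirichlet series at its abscissa of convergence. The standard device of cutting words
into blocks can be used instead.

\begin{prop}[{cf. \cite[Proposition~4.5]{BLRS}}]
Suppose that $S$ is finite. If $0<\beta\le\beta_c$ and $\varphi$ is a KMS$_\beta$ state,
then $C_S(\beta)=0$ and $\varphi$ vanishes on the compact operators. The largest real
zero of $C_S$ is $\beta_c$.
\end{prop}

\begin{proof}
We first show that $Z(\beta_c)=\infty$. Otherwise there is $R\ge1$ with
$\sum_{N(p)>R}N(p)^{-\beta_c}<1$. The sets $B=\{p:N(p)\le R\}$ and
$E=\{p:R<N(p)\le R\max_{s\in S}N(s)\}$ are finite, so
$\theta:=\sum_{p\in E}N(p)^{-\gamma}<1$ for some $\gamma\in(0,\beta_c)$. Cut a word in
$S$ each time the weight of the current block exceeds $R$. This shows that
$P=\bigcup_{n\ge0}E^nB$. Hence $Z(\gamma)\le|B|/(1-\theta)<\infty$, a contradiction.

The projection $Q_e=Q_S$ lies in the span of $W$, and the operators $L_pQ_eL_q^*$ are the
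standard matrix units on $\ell^2(P)$. By \eqref{eq:KMS}, the mutually orthogonal
projections $L_pQ_eL_p^*$ satisfy $\varphi(L_pQ_eL_p^*)=N(p)^{-\beta}\varphi(Q_e)$. Since
$Z(\beta)=\infty$, it follows that $C_S(\beta)=\varphi(Q_e)=0$. By the Cauchy--Schwarz
inequality, $\varphi$ then vanishes on all the matrix units, and so on the compact
operators. Theorem~\ref{thm:main}(3) now gives $C_S(\beta_c)=0$, and
Corollary~\ref{cor:inversion} excludes larger zeros.
\end{proof}

\end{document}
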